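# The numerical index of a JB\*-triple is 1 or 1/2

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the numerical index of a JB\*-triple is $1$ if the triple is commutative and $1/2$ otherwise. This extends Huruya's theorem on C\*-algebras to every Banach space whose open unit ball is a bounded symmetric domain. We settle all three problems posed by Cabezas and Peralta. The proof of the lower bound uses analytic discs. It also gives the optimal inequalities between norm and numerical radius for homogeneous polynomials and holomorphic maps on bounded symmetric domains. The same method shows that every complex $L_p$-space has numerical index greater than $0.479$, and that in infinite dimensions the index is $\frac12-\frac{|p-2|}{8\mathrm e}+O((p-2)^2)$ near $p=2$.

## 1. Introduction

All Banach spaces are complex and nonzero. For a Banach space $X$, put
$$\Pi(X)=\{(x,\varphi)\in X\times X^*:\ \|x\|=\|\varphi\|=\varphi(x)=1\}.$$
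The *numerical radius* of $T\in B(X)$ and the *numerical index* of $X$ are
$$v(T)=\sup_{(x,\varphi)\in\Pi(X)}|\varphi(Tx)|,\qquad n(X)=\inf_{\|T\|=1}v(T).$$
One always has $1/\mathrm e\le n(X^*)\le n(X)\le 1$; see [BD].

### JB\*-triples

Huruya [Hu] proved that a C\*-algebra has index $1$ if it is commutative and $1/2$ otherwise. Iochum, Loupias and Rodríguez-Palacios [ILR] proved the corresponding theorem for JB\*-algebras. The lower bound in these results comes from unitaries and the Russo–Dye theorem.

By Kaup's theorem [Ka], JB\*-triples are exactly the Banach spaces whose open unit ball is a bounded symmetric domain. They may have no unitaries, even in finite dimensions. Cabezas and Peralta [CP, Theorems 3.6 and 3.12] proved the following for a JB\*-triple $E$:

* $n(E)=1$ if $E$ is commutative;
* $1/\mathrm e\le n(E)\le 1/2$ if $E$ is a non-commutative JBW\*-triple, or if the atomic part of $E^{**}$ contains a Cartan factor of rank at least two.

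They left three problems [CP, Problems 3.13–3.15]. Is $n(E)\le 1/2$ for every non-commutative $E$? What is the structure of the triples whose singly generated inner ideals are all associative? Is $n(E)\ge 1/2$ for every $E$? Our main theorem answers the first and third, and Proposition 5.1 answers the second.

**Theorem A.** *For every JB\*-triple $E$,*
$$n(E)=\begin{cases}1&\text{if $E$ is commutative},\\ 1/2&\text{otherwise.}\end{cases}$$
*All successive duals of $E$ have the same index as $E$. So does the predual, when $E$ is a JBW\*-triple.*

This determines the index of every Hilbert C\*-module and every ternary ring of operators. The lower bound appears to be new even for $2\times3$ matrices. The theorem also completes the positive answer to Martín's question [Ma1] whether $n(E)=1$ implies $n(E^*)=1$ for JB\*-triples.

### Holomorphic maps

Let $D$ be the open unit ball of $X$. Following Harris [Ha], the numerical radius of a holomorphic map $F:D\to X$ is
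$$v(F)=\sup\{|\varphi(F(sx))|:\ 0\le s<1,\ (x,\varphi)\in\Pi(X)\}.$$
The *polynomial numerical index* $n^{(k)}(X)$ is the infimum of $v(P)$ over the $k$-homogeneous polynomials $P:X\to X$ of norm one [CGKM]. Harris's inequality gives $n^{(k)}(X)\ge k^{-k/(k-1)}$ for $k\ge2$, a bound of order $1/k$. Growth estimates in general Banach spaces can be found in [Ha, BLRS]. For JB\*-triples we obtain the optimal bounds.

**Theorem B.** *Let $E$ be a JB\*-triple with open unit ball $D$.*

(a) *If $F:D\to E$ is holomorphic and $\|z\|=r<1$, then*
$$\|F(z)\|\le \max\Big\{1+r^2,\ \frac1{\sqrt{1-r^2}}\Big\}\,v(F).$$
*For each $r$, the constant is best possible in the class of JB\*-triples.*

(b) *For every $k\ge1$,*
$$n^{(k)}(E)\ge \frac{k^{k/2}}{(k+1)^{(k+1)/2}}.$$
*Equality holds for every Hilbert space of dimension at least two.*

### Lebesgue spaces

Computing $n(L_p)$ is one of the oldest problems on the numerical index. Let $1<p<\infty$, let $q$ be the conjugate exponent, and put $\kappa_p=p^{-1/p}q^{-1/q}$. Note that $\kappa_p>1/2$ for $p\neq2$. By reflexivity, $n(L_p(\mu))=n(L_q(\mu))$. For fixed $p$, all infinite-dimensional $L_p$-spaces have the same index (Ed-dari and Khamsi; see [MMPR, Proposition 6.1]).

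Martín, Merí and Popov [MMP] conjectured that this index is $\kappa_p$, and proved $v(T)\ge\kappa_p^2\|T\|$ for narrow operators. Perelmuter [Pe] recently showed that the index is strictly smaller than $\kappa_p$ when $p\ne2$. We know of no earlier explicit lower bound for the index beyond the universal $1/\mathrm e$.

**Theorem C.** (a) *Let $2<p<\infty$ and $d_p=(1-2/p)(2/p)^{2/(p-2)}$. For every measure $\mu$,*
$$n(L_p(\mu))=n(L_q(\mu))\ \ge\ \kappa_p(1+d_p)^{-1/q}\ >\ 0.479.$$

(b) *If $L_p(\mu)$ is infinite-dimensional, then*
$$n(L_p(\mu))=\frac12-\frac{|p-2|}{8\mathrm e}+O\big((p-2)^2\big)\qquad(p\to2).$$

Thus $p=2$ is a strict local maximum of the index, whereas the conjectured formula has its minimum there. We do not determine $n(L_p)$ exactly for $p\ne2$.

## 2. Analytic discs

Write $\Delta$ for the open unit disc, $\mathbb T$ for its boundary, and $\sigma$ for normalized Lebesgue measure on $\mathbb T$. All our lower bounds come from the following lemma. Its boundary condition is the one used in Lempert's theory of stationary discs and their dual maps [Le].

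**Lemma 2.1.** *Let $\lambda\mapsto x_\lambda\in X$ and $\lambda\mapsto f_\lambda\in X^*$ be continuous on $\overline\Delta$ and holomorphic on $\Delta$. Suppose that*
$$\bar\lambda f_\lambda(x_\lambda)=\|f_\lambda\|\,\|x_\lambda\|\qquad(\lambda\in\mathbb T).\tag{2.1}$$
*Let $m$ be the coefficient of $\lambda$ in the Taylor series of $f_\lambda(x_\lambda)$. Then $m\ge 0$, and the following hold.*

(a) *$|f_0(Tx_0)|\le m\,v(T)$ for every $T\in B(X)$.*

(b) *If also $\|x_0\|<1$ and $\|x_\lambda\|=1$ on $\mathbb T$, then $|f_0(F(x_0))|\le m\,v(F)$ for every holomorphic $F:D\to X$ with $v(F)<\infty$.*

*Proof.* Cauchy's formula and (2.1) give $m=\int_{\mathbb T}\|f_\lambda\|\|x_\lambda\|\,d\sigma$. Condition (2.1) also gives $|f_\lambda(Tx_\lambda)|\le v(T)\|f_\lambda\|\|x_\lambda\|$ on $\mathbb T$. Now (a) follows from the mean value property of $\lambda\mapsto f_\lambda(Tx_\lambda)$.

In (b), the maximum principle gives $\|x_\lambda\|\le1$ on $\overline\Delta$. For $0<s<1$, the function $f_\lambda(F(sx_\lambda))$ is continuous on $\overline\Delta$ and holomorphic on $\Delta$. On $\mathbb T$ its modulus is at most $v(F)\|f_\lambda\|$. Apply the mean value property and let $s\to1$. ∎

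## 3. The main inequality

### Standard facts

Let $E$ be a JB\*-triple. We use the notation
$$L(a,b)x=\{a,b,x\},\qquad Q(a)x=\{a,x,a\},\qquad B(a,b)=I-2L(a,b)+Q(a)Q(b).$$
The triple is *commutative* if the operators $L(a,b)$ commute with one another. By the axioms, $L(w,w)$ has non-negative spectrum and $\|\{w,w,w\}\|=\|w\|^3$. Consequently,
$$w\ne0\ \text{ and }\ \{w,w,w\}=cw\quad\Longrightarrow\quad c=\|w\|^2.\tag{3.1}$$
We use the following known results.

**(F1)** One has $\|\{a,b,c\}\|\le\|a\|\|b\|\|c\|$ [FR2]. The bidual $M=E^{**}$ is a JB\*-triple whose product extends that of $E$ and is separately weak\* continuous [Di, BT]. Finite linear combinations, with positive coefficients, of mutually orthogonal tripotents are norm dense in $M$ [Ho, Lemma 3.11].

**(F2)** The following identities hold [Lo, JP3 and JP26]:
$$Q(Q(a)x)=Q(a)Q(x)Q(a),\qquad Q(B(a,b)x)=B(a,b)Q(x)B(b,a).$$

**(F3)** Mutually orthogonal tripotents $e_1,\dots,e_n$ give a joint Peirce decomposition $M=\bigoplus_{0\le i\le j\le n}M_{ij}$, with $e_i\in M_{ii}$ [Lo, §5]. Let $a=\sum a_ie_i$ and $b=\sum b_ie_i$ have real coefficients, and put $a_0=b_0=0$. On $M_{ij}$,
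$$L(a,b)=\tfrac12(a_ib_i+a_jb_j),\qquad Q(a)^2=a_i^2a_j^2,\qquad B(a,a)=(1-a_i^2)(1-a_j^2).$$

**(F4)** If $\psi$ is an extreme point of the closed unit ball of $E^*$, there is a minimal tripotent $e\in M$ whose Peirce-2 projection is $y\mapsto\psi(y)e$ [FR1, Proposition 4]. Hence
$$\psi(e)=1,\qquad Q(e)y=\overline{\psi(y)}\,e\quad(y\in M).$$

**(F5)** If $\varphi\in E^*$ and $u,u'\in M$ have norm one and $\varphi(u)=\varphi(u')=1$, then $\varphi\{a,b,u\}=\varphi\{a,b,u'\}$ for all $a,b\in M$ [BF, Proposition 1.2].

**(F6)** For $\|z\|<1$, the spectrum of $B(z,z)$ lies in $(0,\infty)$. Put $S_z=B(z,z)^{1/2}$. The Möbius transformation
$$g_z(w)=z+S_z\big(I+L(w,z)\big)^{-1}w$$
maps $D$ biholomorphically onto $D$, with inverse $g_{-z}$ [Ka]. By (F1), this formula defines a holomorphic map on $\{w:\|w\|\|z\|<1\}$, a neighbourhood of $\overline D$.

For $z\in D\subset E$, the operator $S_z$ on $M$ is the second adjoint of $S_z$ on $E$. We use the same symbol for both.

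### Two lemmas

**Lemma 3.1.** *Let $z\in M$ with $\|z\|<1$, and put $S=S_z$. Then*
$$Q(Sy)=SQ(y)S\quad(y\in M),\tag{3.2}$$
$$S\,L(S^{-1}z,z)\,S=L(z,z)-Q(z)^2.\tag{3.3}$$

*Proof.* All terms depend norm continuously on $z$. By (F1), we may assume that $z=\sum s_ie_i$, with mutually orthogonal tripotents $e_i$ and $0<s_i<1$. Put $s_0=0$.

Choose $b_i\ge0$ with $1-b_i^2=\sqrt{1-s_i^2}$, and let $b=\sum b_ie_i$. By (F3), $S=B(b,b)$. So (3.2) follows from (F2).

Next, $S^{-1}z=\sum s_i(1-s_i^2)^{-1}e_i$. The left side of (3.3) therefore acts on $M_{ij}$ as the scalar
$$\frac{(1-s_i^2)(1-s_j^2)}2\left(\frac{s_i^2}{1-s_i^2}+\frac{s_j^2}{1-s_j^2}\right)=\frac{s_i^2+s_j^2}{2}-s_i^2s_j^2.$$
By (F3), so does the right side. ∎

For the rest of this section, $F:D\to E$ is holomorphic and $v(F)<\infty$.

**Lemma 3.2.** *Let $z\in D$ and $S=S_z$. For every $(u,\varphi)\in\Pi(E)$, the number $1+2\varphi\{S^{-1}z,z,u\}$ is non-negative, and*
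$$|\varphi(S^{-1}F(z))|\le\big(1+2\varphi\{S^{-1}z,z,u\}\big)\,v(F).\tag{3.4}$$

*Proof.* By continuity, $g_z$ and $g_{-z}$ are mutually inverse bijections of $\overline D$, and their derivatives at corresponding points of $\overline D$ are mutually inverse. In particular, both maps preserve the unit sphere. For $\lambda\in\overline\Delta$, set
$$x_\lambda=g_z(\lambda u),\qquad f_\lambda=\varphi\circ g_{-z}'(x_\lambda)=\varphi\circ g_z'(\lambda u)^{-1}.$$

We first check (2.1). Fix $\lambda\in\mathbb T$, so that $\|x_\lambda\|=1$. The function $h=\bar\lambda\,\varphi\circ g_{-z}$ satisfies $\operatorname{Re}h\le1$ on $\overline D$, $h(x_\lambda)=1$, and $h'(x_\lambda)=\bar\lambda f_\lambda$. Differentiating along the segment from $x_\lambda$ to any $y\in\overline D$ gives
$$\operatorname{Re}\,\bar\lambda f_\lambda(y-x_\lambda)\le0.$$
Thus $\operatorname{Re}\bar\lambda f_\lambda(x_\lambda)\ge\|f_\lambda\|$, which implies (2.1).

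From $g_z(w)=z+S\big(w-\{w,z,w\}\big)+O(\|w\|^3)$ we obtain
$$x_\lambda=z+\lambda Su+O(\lambda^2),\qquad g_z'(\lambda u)=S\big(I-2\lambda L(u,z)\big)+O(\lambda^2).$$
Hence
$$f_\lambda=\varphi\circ\big(I+2\lambda L(u,z)\big)S^{-1}+O(\lambda^2).$$
The coefficient of $\lambda$ in $f_\lambda(x_\lambda)$ is therefore $1+2\varphi\{u,z,S^{-1}z\}$. Apply Lemma 2.1(b) and the symmetry of the triple product in its outer variables. ∎

### The inequality

For functionals obtained from extreme points, the right side of (3.4) can be computed exactly.

**Proposition 3.3.** *Let $x\in E$ with $\|x\|\le1$. Let $\psi$ and $e$ be as in (F4), and put $c=\|Q(x)e\|^2\in[0,1]$. Then*
$$\big|\psi\big(F(\sqrt t\,x)\big)\big|\le\frac{1-ct^2}{\sqrt{(1-t)(1-ct)}}\;v(F)\qquad(0\le t<1).\tag{3.5}$$

*Proof.* **Step 1: $c=\psi(Q(x)^2e)$.** Let $w=Q(x)e$. By (F2), (F4) and the conjugate linearity of $Q(x)$,
$$\{w,w,w\}=Q(x)Q(e)Q(x)w=\psi\big(Q(x)^2e\big)\,w.$$
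If $w\ne0$, the claim follows from (3.1). If $w=0$, both sides of the claim vanish.

**Step 2: the functional $\psi\circ S$.** Put
$$z=\sqrt t\,x,\qquad S=S_z,\qquad N=\|Se\|>0,\qquad a=\psi\big(L(x,x)e\big).$$
By (3.2) and (F4),
$$Q(Se)y=\overline{\psi(Sy)}\,Se\qquad(y\in M).\tag{3.6}$$
Take $y=Se$. Then (3.1) and Step 1 give
$$N^2=\psi(S^2e)=\psi\big(B(z,z)e\big)=1-2at+ct^2.\tag{3.7}$$
Taking norms in (3.6) and using (F1) gives $|\psi(Sy)|\le N\|y\|$. It follows that
$$\varphi=N^{-1}\psi\circ S\in E^*,\qquad u=N^{-1}Se\in M$$
satisfy $\|\varphi\|=\|u\|=\varphi(u)=1$.

**Step 3: (3.4) holds for this pair.** An approximation is needed because $u$ may lie outside $E$. By the Bishop–Phelps theorem, there are $(u_n,\varphi_n)\in\Pi(E)$ with $\|\varphi_n-\varphi\|\to0$. A subnet of $(u_n)$ converges weak\* to some $u'\in M$, and $\varphi(u')=\|u'\|=1$.

Apply Lemma 3.2 to $(u_n,\varphi_n)$ and pass to the limit along this subnet. By separate weak\* continuity, (3.4) holds for $(u',\varphi)$. By (F5), it holds for $(u,\varphi)$.

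**Step 4: evaluation.** By (3.3) and (3.7),
$$1+2\varphi\{S^{-1}z,z,u\}=1+\frac{2\psi\big(SL(S^{-1}z,z)Se\big)}{N^2}=\frac{N^2+2at-2ct^2}{N^2}=\frac{1-ct^2}{N^2}.$$
Also $\varphi(S^{-1}F(z))=\psi(F(z))/N$. Thus (3.4) becomes
$$|\psi(F(z))|\le\frac{1-ct^2}{N}\,v(F).$$

Finally, (3.7) shows that $1-2at+ct^2>0$ for every $t\in[0,1)$. Hence $a$ is real, and letting $t\to1$ gives $2a\le1+c$. Therefore
$$N^2\ge1-(1+c)t+ct^2=(1-t)(1-ct),$$
and (3.5) follows. ∎

## 4. The lower bound in Theorem A, and Theorem B

The extreme points of the dual unit ball norm $E$. It therefore suffices to estimate the right side of (3.5).

**Linear operators.** Let $T\in B(E)$, and let $x,\psi,c$ be as in Proposition 3.3. For $0<t<1$, inequality (3.5) reads
$$|\psi(Tx)|\le\frac{(1-t)+t(1-ct)}{\sqrt{(1-t)\cdot t(1-ct)}}\;v(T).$$
If $c<1$, take $t=1/(1+\sqrt{1-c})$. Then $1-t=t(1-ct)$, so the fraction equals $2$. If $c=1$, the fraction is $(1+t)/\sqrt t$, which tends to $2$ as $t\to1$. Hence $\|T\|\le2v(T)$, that is,
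$$n(E)\ge\tfrac12.\tag{4.1}$$

**Proof of Theorem B(a).** We may assume $v(F)<\infty$. Write $z=\sqrt t\,x$ with $\|x\|=1$ and $t=r^2$. The function $c\mapsto(1-ct^2)^2/(1-ct)$ is convex on $[0,1]$, since it is the square of an affine function divided by a positive affine function. The fraction in (3.5) is therefore largest at $c=0$ or at $c=1$. Its values there are $(1-t)^{-1/2}$ and $1+t$. This proves the inequality.

Two examples show that it is sharp for every $r$.

On the Hilbert space $\mathbb C^2$, let $F(z_1,z_2)=\big(0,(1-z_1^2)^{-1/2}\big)$. For a unit vector $x$ and $0\le s<1$,
$$|\langle F(sx),x\rangle|\le|x_2|\,(1-s^2|x_1|^2)^{-1/2}\le1.$$
So $v(F)\le1$, while $\|F(r,0)\|=(1-r^2)^{-1/2}$.

On the C\*-algebra $M_2(\mathbb C)$, let $F(z)=b+zbz$, where $b=\begin{pmatrix}0&0\\1&0\end{pmatrix}$. Every norming functional of a norm-one matrix $x$ is a convex combination of functionals $y\mapsto\langle y\xi,\eta\rangle$, where $\xi,\eta$ are unit vectors with $x\xi=\eta$ and $x^*\eta=\xi$. For such vectors,
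$$|\langle F(sx)\xi,\eta\rangle|=|\langle b\xi,\eta\rangle+s^2\langle b\eta,\xi\rangle|\le|\xi_1||\eta_2|+|\eta_1||\xi_2|\le1.$$
So $v(F)\le1$, while $\|F(rI)\|=1+r^2$. ∎

**Proof of Theorem B(b).** For $k=1$ the inequality is (4.1). Let $k\ge2$ and put $t=k/(k+1)\ge2/3$. Then
$$(1+t)^2(1-t)=1+t(1-t-t^2)\le1,$$
so the maximum in part (a) at $r=\sqrt t$ equals $(1-t)^{-1/2}$. For a $k$-homogeneous polynomial $P$ we obtain
$$t^{k/2}\|P\|\le\sqrt{k+1}\;v(P),$$
which is the required inequality.

On a Hilbert space with orthonormal vectors $\xi_1,\xi_2$, the standard example $P(x)=\langle x,\xi_1\rangle^k\xi_2$ has norm one and
$$v(P)=\max_{0\le r\le1}r^k\sqrt{1-r^2}=\frac{k^{k/2}}{(k+1)^{(k+1)/2}}.$$
This proves the equality statement. ∎

## 5. The upper bound in Theorem A

We first describe the triples not covered by [CP]. For $a\in E$, let $E(a)=\overline{Q(a)E}$ be the inner ideal generated by $a$, with its natural JB\*-algebra structure. The Cartan factors of rank one are the Hilbert spaces, with product
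$$\{x,y,z\}=\tfrac12\big(\langle x,y\rangle z+\langle z,y\rangle x\big).\tag{5.1}$$

**Proposition 5.1.** *For a JB\*-triple $E$, the following are equivalent.*

(i) *$E(a)$ is associative for every $a\in E$.*

(ii) *The atomic part of $E^{**}$ is an $\ell_\infty$-sum of Cartan factors of rank one.*

(iii) *$E$ is a Hilbert module over a commutative C\*-algebra, with the module norm and the triple product (5.1).*

*Proof.* (i)⇒(ii). It is shown in the proof of [CP, Theorem 3.12] that a Cartan factor of rank at least two in the atomic part yields a non-associative $E(a)$.

(ii)⇒(iii). By [FR2, Proposition 1], $E$ embeds isometrically as a subtriple of the atomic part of $E^{**}$. So we may assume
$$E\subset\Big(\bigoplus_{i\in\Lambda}H_i\Big)_{\ell_\infty},\tag{5.2}$$
where the $H_i$ are Hilbert spaces. For $x,y\in E$, put $\langle x,y\rangle=(\langle x_i,y_i\rangle)_i\in\ell_\infty(\Lambda)$. The set
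$$\mathcal Z=\{f\in\ell_\infty(\Lambda):fE\subset E\}$$
is a closed unital subalgebra of $\ell_\infty(\Lambda)$. A coordinatewise calculation with (5.1) gives
$$2\{b,\{b,b,b\},x\}-Q(b)^2x=\langle b,b\rangle^2x\qquad(b,x\in E).$$
Hence $\langle b,b\rangle^2\in\mathcal Z$. Approximating the square root by polynomials gives $\langle b,b\rangle\in\mathcal Z$. By polarization, $\langle x,y\rangle\in\mathcal Z$ for all $x,y\in E$. These elements form a self-adjoint set, so the unital C\*-algebra $\mathcal A$ that they generate lies in $\mathcal Z$. Thus $E$ is a Hilbert $\mathcal A$-module with the stated norm and product.

(iii)⇒(i). Let $\mathcal A$ be the coefficient algebra. Then $Q(a)E\subset\mathcal Aa$, and
$$\{fa,ga,ha\}=f\bar gh\langle a,a\rangle a\qquad(f,g,h\in\mathcal A).$$
So $E(a)$ is a commutative triple. Equivalently, it is an associative JB\*-algebra [CP, Remark 2.1]. ∎

**Lemma 5.2.** *If $E$ satisfies these conditions and is not commutative, then $n(E)\le1/2$.*

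*Proof.* Use the representation (5.2). If every coordinate image of $E$ had dimension at most one, $E$ would be commutative. So there are $a,b\in E$ and $j\in\Lambda$ such that $a_j,b_j$ are linearly independent. Put
$$c=\langle b,b\rangle a-\langle a,b\rangle b\in E,\qquad K=\sup_i\|b_i\|\|c_i\|.$$
Then $\langle c,b\rangle=0$ and $K>0$. Define $T\in B(E)$ by $Tx=\langle x,b\rangle c$.

Clearly $\|T\|\le K$. For $\varepsilon>0$, the element $(\varepsilon+\langle b,b\rangle)^{-1/2}b$ lies in the unit ball of $E$. Applying $T$ to it and letting $\varepsilon\to0$ gives $\|T\|=K$.

Let $(x,\varphi)\in\Pi(E)$. Since $b_i$ and $c_i$ are orthogonal in $H_i$, Bessel's inequality gives
$$|\langle(Tx)_i,x_i\rangle|=|\langle x_i,b_i\rangle|\,|\langle c_i,x_i\rangle|\le K/2.$$
Hence, for $s>0$,
$$1+s|\varphi(Tx)|\le\max_{\omega\in\mathbb T}\|x+s\omega Tx\|\le\sqrt{1+sK+s^2K^2}.$$
Subtract $1$, divide by $s$, and let $s\to0$. This gives $v(T)\le K/2$. ∎

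**Proof of Theorem A.** If $E$ is commutative, then $n(E)=1$ by [CP, Lemma 3.1]. Suppose it is not. If the atomic part of $E^{**}$ contains a Cartan factor of rank at least two, then $n(E)\le1/2$ by [CP, Theorem 3.12(c)]. Otherwise Lemma 5.2 gives the same bound. Together with (4.1), this proves $n(E)=1/2$.

By (F1), $E^{**}$ is a JB\*-triple that is commutative exactly when $E$ is. Thus $n(E^{**})=n(E)$. Since $n(E^{**})\le n(E^*)\le n(E)$, the assertion about duals follows by iteration. The predual of a JBW\*-triple is $L$-embedded [BT], so it has the same index as its dual [Ma2, Theorem 2.1]. ∎

## 6. Proof of Theorem C

By duality we may assume $p>2$ throughout. For part (b), note that $|q-2|=|p-2|+O((p-2)^2)$. We identify $L_p^*$ with $L_q$ through the bilinear pairing.

### The lower bound

The discs below are modelled on the complex geodesics of $\ell_p$-balls; see [DT].

For $a,b\in\mathbb C$, put $R=\max\{|a|^p,|b|^q\}$. If $R=0$, put $\gamma=0$ and $U=V=0$. Otherwise put $\gamma=\overline{ab}/R$, so that $|\gamma|\le1$, and define functions on $\overline\Delta$ using principal powers. If $|a|^p\ge|b|^q$, let
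$$U(\lambda)=a(1+\gamma\lambda)^{2/p},\qquad V(\lambda)=\frac Ra(\lambda+\bar\gamma)(1+\gamma\lambda)^{1-2/p}.$$
If $|a|^p<|b|^q$, in which case $|\gamma|<1$, let
$$U(\lambda)=\frac Rb(\lambda+\bar\gamma)(1+\gamma\lambda)^{1-2/q},\qquad V(\lambda)=b(1+\gamma\lambda)^{2/q}.$$
In every case $U$ and $V$ are continuous on $\overline\Delta$ and holomorphic on $\Delta$, and
$$U(0)=a,\qquad V(0)=b,\qquad UV=R(\lambda+\bar\gamma)(1+\gamma\lambda).$$
On $\mathbb T$ they satisfy
$$|U|^p=|V|^q=\bar\lambda UV=R|1+\gamma\lambda|^2.\tag{6.1}$$
In particular, $|U|^p,|V|^q\le4R$ on $\overline\Delta$.

The coefficient of $\lambda$ in $UV$ is $R(1+|\gamma|^2)$. We claim that
$$R(1+|\gamma|^2)\le|a|^p+(1+d_p)|b|^q.\tag{6.2}$$
Assume $R>0$ and put $s=\min\{|a|^p,|b|^q\}/R$. In the first case $|\gamma|^2=s^{2/q}\le s$. In the second case $|\gamma|^2=s^{2/p}\le s+d_p$, because $d_p=\max_{0\le s\le1}(s^{2/p}-s)$. This proves (6.2).

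Given $x\in L_p(\mu)$ and $f\in L_q(\mu)$, apply the construction pointwise to their values. We obtain maps $\lambda\mapsto x_\lambda\in L_p$ and $\lambda\mapsto f_\lambda\in L_q$ with $x_0=x$ and $f_0=f$. They are continuous on $\overline\Delta$ by dominated convergence, and holomorphic on $\Delta$ by the theorems of Fubini and Morera. Integrating (6.1) gives (2.1). By Lemma 2.1(a) and (6.2),
$$|f(Tx)|\le\big(\|x\|_p^p+(1+d_p)\|f\|_q^q\big)\,v(T).$$
Take the supremum over $\|x\|_p^p=1/p$ and $(1+d_p)\|f\|_q^q=1/q$. The result is
$$n(L_p(\mu))\ge b_p:=\kappa_p(1+d_p)^{-1/q}.\tag{6.3}$$

To bound $b_p$ uniformly, put
$$\delta=1-\frac2p,\qquad \rho=\frac{\delta}{1+\delta}<\frac12,\qquad \ell=\frac{1-\delta}{\delta}\log\frac1{1-\delta},$$
and let $h(s)=\rho s+\log(1-\rho+\rho\,\mathrm e^{-s})$. Since $d_p=\delta\mathrm e^{-\ell}$ and $1/q=(1+\delta)/2$,
$$-\log(2b_p)=\frac1p\log\frac p2+\frac1q\log\frac{q(1+d_p)}2=\frac{h(\ell)}q.$$
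We have $h(0)=h'(0)=0$. For $s\ge0$,
$$h''(s)=\rho_s(1-\rho_s)\le\rho(1-\rho),\qquad\text{where }\ \rho_s=\frac{\rho\,\mathrm e^{-s}}{1-\rho+\rho\,\mathrm e^{-s}}\le\rho.$$
Moreover $\ell^2\le1-\delta$, by the inequality $\log(1/\theta)\le(1-\theta)/\sqrt\theta$ for $0<\theta\le1$. Therefore
$$-\log(2b_p)\le\frac{\rho(1-\rho)\ell^2}{2q}\le\frac{\delta(1-\delta)}{4(1+\delta)}\le\frac{3-2\sqrt2}4.$$
So $b_p\ge\frac12\exp\big(-(3-2\sqrt2)/4\big)>0.479$. This proves (a).

Now write $p=2+\varepsilon$. As $\varepsilon\to0$, we have $\kappa_p=\frac12+O(\varepsilon^2)$ and $d_p=\frac{\varepsilon}{2\mathrm e}+O(\varepsilon^2)$. Hence
$$b_p=\frac12-\frac{\varepsilon}{8\mathrm e}+O(\varepsilon^2).\tag{6.4}$$

### The matching upper bound

By [MMPR, Proposition 6.1], it suffices to treat one infinite-dimensional $L_p$-space. Let $\Omega=\mathbb T\sqcup\{*\}$, and let $\mu$ be $\sigma$ on $\mathbb T$ together with a unit mass at $*$. Put $\alpha=\mathrm e^{-1/2}$ and $\beta=\sqrt{1-\alpha^2}$. Define functions $x,y$ on $\Omega$ by
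$$x(\zeta)=\alpha,\quad y(\zeta)=\zeta\quad(\zeta\in\mathbb T),\qquad x(*)=\beta,\quad y(*)=0.$$
Let $Tf=\big(\int xf\,d\mu\big)\,y$. Since $\|y\|_p=1$ and $q=2-\varepsilon+O(\varepsilon^2)$,
$$\|T\|=\|x\|_q=1-\frac\varepsilon2\big(\alpha^2\log\alpha+\beta^2\log\beta\big)+O(\varepsilon^2).\tag{6.5}$$

The norming functional of a unit vector $f\in L_p$ is $f^\#=|f|^{p-2}\bar f$. Thus
$$v(T)=\sup_{\|f\|_p=1}\Big|\int xf\,d\mu\Big|\,\Big|\int yf^\#\,d\mu\Big|.$$
Multiplying $f$ by a unimodular constant makes the first integral non-negative. Composing $f$ with a rotation of $\mathbb T$ then makes the second non-negative, without changing the first. The arithmetic–geometric mean inequality therefore gives
$$2\sqrt{v(T)}\le\sup_{\|f\|_p=1}\operatorname{Re}\int(xf+yf^\#)\,d\mu\le\frac1{\sqrt2}+\int\max_{w\in\mathbb C}\Phi_p(\omega,w)\,d\mu(\omega),\tag{6.6}$$
where
$$\Phi_p(\omega,w)=\operatorname{Re}\big(x(\omega)w+y(\omega)|w|^{p-2}\bar w\big)-\frac{|w|^p}{\sqrt2}.$$

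From now on we omit $\omega$ from the notation. Put $w_0=(x+y)/\sqrt2$, which is bounded away from $0$ on $\Omega$. Direct calculation gives
$$\Phi_2(w)=\frac{|w_0|^2-|w-w_0|^2}{\sqrt2},\qquad \frac{\partial\Phi_p}{\partial p}(w_0)\Big|_{p=2}=\frac{|y|^2-x^2}{2\sqrt2}\log|w_0|=:G.$$

For $p\ge2$, we have $\Phi_p(0)=0$ and $\Phi_p(w)<0$ when $|w|>2\sqrt2$. So all maximizers lie in a fixed disc. On that disc $\Phi_p\to\Phi_2$ uniformly, also in $\omega$. The maximizers therefore tend to $w_0$ uniformly on $\Omega$.

Near $w_0$, the function $\Phi_p(w)$ is smooth in $(p,w)$, with derivative bounds independent of $\omega$. Hence, for small $\varepsilon$ and some constant $C$, every maximizer $w$ satisfies
$$\Phi_p(w)\le\frac{|w_0|^2-|w-w_0|^2}{\sqrt2}+\varepsilon G+C\big(\varepsilon|w-w_0|+\varepsilon^2\big)\le\frac{|w_0|^2}{\sqrt2}+\varepsilon G+O(\varepsilon^2).$$

We have $\int|w_0|^2d\mu=1$ and $\int(|y|^2-x^2)\,d\mu=0$. Jensen's formula gives $\int_{\mathbb T}\log|\alpha+\zeta|\,d\sigma=0$. It follows that
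$$\int G\,d\mu=-\frac{\beta^2\log\beta}{2\sqrt2}.$$
Substituting in (6.6) and squaring yields
$$v(T)\le\frac12\Big(1-\frac\varepsilon2\beta^2\log\beta\Big)+O(\varepsilon^2).$$
Dividing by (6.5), we obtain
$$n(L_p(\mu))\le\frac12\Big(1+\frac\varepsilon2\alpha^2\log\alpha\Big)+O(\varepsilon^2)=\frac12-\frac\varepsilon{8\mathrm e}+O(\varepsilon^2).$$
Together with (6.3) and (6.4), this proves (b). ∎

## References

[BD] F. F. Bonsall and J. Duncan, *Numerical Ranges of Operators on Normed Spaces and of Elements of Normed Algebras*, Cambridge University Press, 1971.

[BF] T. Barton and Y. Friedman, Grothendieck's inequality for JB\*-triples and applications, *J. London Math. Soc.* (2) 36 (1987), 513–523.

[BLRS] F. Bracci, M. Levenshtein, S. Reich and D. Shoikhet, Growth estimates for the numerical range of holomorphic mappings and applications, arXiv:1502.07896.

[BT] T. Barton and R. M. Timoney, Weak\*-continuity of Jordan triple products and its applications, *Math. Scand.* 59 (1986), 177–191.

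[CGKM] Y. S. Choi, D. García, S. G. Kim and M. Maestre, The polynomial numerical index of a Banach space, *Proc. Edinb. Math. Soc.* 49 (2006), 39–52.

[CP] D. Cabezas and A. M. Peralta, Estimations of the numerical index of a JB\*-triple, arXiv:2302.14773.

[Di] S. Dineen, Complete holomorphic vector fields on the second dual of a Banach space, *Math. Scand.* 59 (1986), 131–142.

[DT] S. Dineen and R. M. Timoney, Complex geodesics on convex domains, in *Progress in Functional Analysis*, North-Holland, 1992, 333–365.

[FR1] Y. Friedman and B. Russo, Structure of the predual of a JBW\*-triple, *J. Reine Angew. Math.* 356 (1985), 67–89.

[FR2] Y. Friedman and B. Russo, The Gelfand–Naimark theorem for JB\*-triples, *Duke Math. J.* 53 (1986), 139–148.

[Ha] L. A. Harris, The numerical range of holomorphic functions in Banach spaces, *Amer. J. Math.* 93 (1971), 1005–1019.

[Ho] G. Horn, Characterization of the predual and ideal structure of a JBW\*-triple, *Math. Scand.* 61 (1987), 117–133.

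[Hu] T. Huruya, The normed space numerical index of C\*-algebras, *Proc. Amer. Math. Soc.* 63 (1977), 289–290.

[ILR] B. Iochum, G. Loupias and A. Rodríguez-Palacios, Commutativity of C\*-algebras and associativity of JB\*-algebras, *Math. Proc. Cambridge Philos. Soc.* 106 (1989), 281–291.

[Ka] W. Kaup, A Riemann mapping theorem for bounded symmetric domains in complex Banach spaces, *Math. Z.* 183 (1983), 503–529.

[Le] L. Lempert, La métrique de Kobayashi et la représentation des domaines sur la boule, *Bull. Soc. Math. France* 109 (1981), 427–474.

[Lo] O. Loos, *Jordan Pairs*, Lecture Notes in Mathematics 460, Springer, 1975.

[Ma1] M. Martín, The alternative Daugavet property of C\*-algebras and JB\*-triples, *Math. Nachr.* 281 (2008), 376–385.

[Ma2] M. Martín, Positive and negative results on the numerical index of Banach spaces and duality, *Proc. Amer. Math. Soc.* 137 (2009), 3067–3075.

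[MMP] M. Martín, J. Merí and M. Popov, On the numerical radius of operators in Lebesgue spaces, *J. Funct. Anal.* 261 (2011), 149–168.

[MMPR] M. Martín, J. Merí, M. Popov and B. Randrianantoanina, Numerical index of absolute sums of Banach spaces, *J. Math. Anal. Appl.* 375 (2011), 207–222.

[Pe] M. A. Perelmuter, A strict numerical-index bound for complex Lebesgue spaces, arXiv:2611.39571.
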